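\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\WR}{\mathcal{WR}}
\newcommand{\sU}{\mathscr U}
\newcommand{\sN}{\mathscr N}
\newcommand{\rL}{\mathrm L}
\newcommand{\rC}{\mathrm C}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\act}{\curvearrowright}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of W$^*$-superrigidity for\\ wreath-like products with property (T)}
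\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chifan, Ioana, Osin and Sun found the first W$^*$-superrigid groups with property (T) among the wreath-like products. We give a short proof of their theorem, including the assertions about amplifications and the form of the isomorphisms. The main step shows that the Cartan subalgebra of the group factor comes from an abelian normal subgroup of any other group with the same factor. The rest is ergodic theory. The proof also allows the hypothesis of amenable stabilizers to be weakened: a faithful action with infinite orbits suffices.
\end{abstract}

\section{Introduction}

A countable group $G$ is called W$^*$-\emph{superrigid} if it can be recovered from its von Neumann algebra, in the sense that $\rL(G)\cong\rL(H)$ forces $G\cong H$. Ioana, Popa and Vaes \cite{IPV10} produced the first such groups by means of Popa's deformation/rigidity theory. Connes' rigidity conjecture \cite{Co82} predicted that all property (T) groups with infinite nontrivial conjugacy classes (ICC) are W$^*$-superrigid. Counterexamples were found in 2026 by OpenAI and by Zhou \cite{Zh26}; see the introduction of \cite{CFS26}. The first positive examples had been given by Chifan, Ioana, Osin and Sun \cite{CIOS21}, and they belong to the following class.

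\begin{defn}[\cite{CIOS21}]
Fix groups $A$ and $B$ and an action of $B$ on a nonempty set $I$. A group $G$ is a \emph{wreath-like product}, written $G\in\WR(A,B\act I)$, if there is a surjective homomorphism $\pi\colon G\to B$ with kernel $A^{(I)}=\bigoplus_{i\in I}A_i$, where each $A_i$ is a copy of $A$ and $gA_ig^{-1}=A_{\pi(g)i}$ for all $g\in G$ and $i\in I$.
\end{defn}

Throughout, $(u_g)_{g\in G}$ and $(v_h)_{h\in H}$ are the group unitaries of $\rL(G)$ and $\rL(H)$. Our purpose is to give a new proof of the main theorem of \cite{CIOS21}.

\begin{thm}[{\cite[Theorem 1.3]{CIOS21}}]\label{main}
Let $G\in\WR(A,B\act I)$ have property (T), where $A\neq\{1\}$ is abelian, $B\neq\{1\}$ is an ICC subgroup of a hyperbolic group, and $B\act I$ has amenable stabilizers. Let $H$ be a countable group, $t>0$, and $\theta\colon\rL(G)^t\to\rL(H)$ a $*$-isomorphism.

Then $t=1$, and there are an isomorphism $\delta\colon G\to H$, a character $\eta\colon G\to\mathbb T$ and a unitary $w\in\rL(H)$ with $\theta(u_g)=\eta(g)\,wv_{\delta(g)}w^*$ for all $g\in G$.
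\end{thm}

We prove the following statement, which contains Theorem \ref{main} by Lemma \ref{hyp}(a).

\begin{thm}\label{general}
Theorem \ref{main} remains true if, instead of having amenable stabilizers, the action $B\act I$ is assumed to be faithful with infinite orbits.
\end{thm}

The proof in \cite{CIOS21} studies the comultiplication $\Delta(v_h)=v_h\otimes v_h$ of \cite{PV09} as an embedding of $\rL(G)$ into an amplification of $\rL(G\times G)$. It starts from the Popa--Vaes dichotomy for normalizers \cite{PV12}. It then needs a relative solidity theorem extending \cite{CI08}, a strong rigidity theorem for orbit equivalence embeddings extending \cite{Po04}, and an analysis of the resulting homomorphisms $B\to B\times B$. The two theorems rest on the deformation and conjugacy results of \cite[Sections 4 and 6]{IPV10}. The proof ends with cocycle superrigidity and \cite[Lemma 3.4]{IPV10}. These methods were developed further in \cite{CIOS24,CFQT24,CFQOT25}, and a different route to solidity was given in \cite{CY26}.

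We keep the Popa--Vaes dichotomy at the beginning and cocycle superrigidity at the end, and remove the three ingredients in between. In their place we prove Theorem \ref{subgroup}, a general criterion for a Cartan subalgebra of $\rL(H)$ to come from an abelian normal subgroup $N\lhd H$. Once $N$ is available, we are comparing two algebraic actions, and only cocycles with values in $H/N$ or in $\mathbb T$ have to be untwisted. For those we include a complete proof.

No result of \cite{CIOS21} or \cite{IPV10} is used. Apart from textbook material, we quote the Popa--Vaes dichotomy (Theorem \ref{PV}), the basic facts on intertwining (Theorem \ref{popa}), and Kaniuth's description of groups whose von Neumann algebra has a type I summand (Theorem \ref{kaniuth}).

Several of the ideas have earlier sources. Abelian normal subgroups of an unknown group $H$ were already recovered in \cite{IPV10}, for ordinary wreath products and by other means. Passing from an intertwining of the comultiplication to centralizers in $H$ is the idea of Ioana's ultrapower technique \cite{Io11}; see also \cite[Theorem 4.1]{DHI16} and, for a recent use in finding abelian subgroups, \cite{CFS26}. Claim 3 in the proof of Theorem \ref{subgroup} is a form of that technique. What we add is a zero--one law for subgroups of $H$ (Claim 1), which is how we obtain a \emph{normal} subgroup. Other attributions are given where the arguments occur.

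\section{Wreath-like products of groups}

This section collects the properties of $G$ that the proof uses. All groups are countable. For $G$ this follows from property (T), and then $A$, $B$ and $I$ are countable too. Note that the quotient $B$ inherits property (T).

\subsection{Subgroups of hyperbolic groups}

\begin{lem}\label{hyp}
Let $B\neq\{1\}$ be an ICC group with property (T) which embeds in a hyperbolic group, and let $B$ act on a nonempty set $I$. Then $B$ is nonamenable, and the following hold.
\begin{enumerate}
\item[(a)] If the stabilizers are amenable, then the action is faithful and has infinite orbits.
\item[(b)] If the action is faithful, then each $b\in B\setminus\{1\}$ moves infinitely many points.
\end{enumerate}
\end{lem}

\begin{proof}
An infinite group with property (T) is nonamenable. In a hyperbolic group, amenable subgroups are virtually cyclic, and so is the normalizer of an infinite virtually cyclic subgroup \cite[Chapter 8]{GH90}. Hence every amenable normal subgroup of $B$ is finite, and thus trivial as $B$ is ICC.

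In (a), the stabilizers have infinite index and the kernel of the action is an amenable normal subgroup. In (b), the elements that move finitely many points form a locally finite normal subgroup. Both assertions follow.
\end{proof}

\subsection{The dual action}

Let $N$ be an abelian normal subgroup of a group $\Gamma$, and give the compact dual group $\widehat N$ its Haar measure. The \emph{dual action} $(\gamma y)(c)=y(\gamma^{-1}c\gamma)$ is an action of $\Gamma/N$ on $\widehat N$ by group automorphisms. We call $N$ \emph{strongly self-centralizing} if $\{c\gamma c^{-1}\mid c\in N\}$ is infinite for all $\gamma\in\Gamma\setminus N$.

\begin{lem}\label{dual}
If $N$ is strongly self-centralizing, then $\Gamma/N\act\widehat N$ is essentially free. If $\Gamma$ is ICC, then this action is weakly mixing.
\end{lem}

\begin{proof}
The fixed set of $\gamma\notin N$ is the annihilator of the infinite subgroup $\{\gamma^{-1}c\gamma c^{-1}\mid c\in N\}$, so it is null. The Koopman representation on $\rL^2(\widehat N)\ominus\mathbb C$ is the conjugation representation on $\ell^2(N\setminus\{1\})$. If $\Gamma$ is ICC, the underlying orbits are infinite, so there is no nonzero finite dimensional subrepresentation.
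\end{proof}

Let $\Gamma$ act on a countable set $J$, and let $X=\prod_{j\in J}X_j$ be a product of standard probability spaces. In the terminology of \cite{KV15}, an action $\Gamma\act X$ is \emph{built over} $\Gamma\act J$ if $(gx)_{gj}=\alpha_{g,j}(x_j)$ for some isomorphisms of probability spaces $\alpha_{g,j}\colon X_j\to X_{gj}$. If the orbits in $J$ are infinite, then every finite subset of $J$ has a translate disjoint from it, and so $\Gamma\act X$ is ergodic. The diagonal actions on $X^2$ and $X^3$ are built over disjoint unions of copies of $J$, so they are then ergodic as well.

\begin{lem}\label{wreath}
Let $G$ be as in Theorem \ref{general} and put $C=A^{(I)}$. Then $C$ is strongly self-centralizing, $G$ is ICC, and the dual actions of $G$ and $B$ on $\widehat C=\prod_{i\in I}\widehat{A_i}$ are built over their actions on $I$.
\end{lem}

\begin{proof}
Let $g\notin C$. By Lemma \ref{hyp}(b), $\pi(g)$ moves infinitely many $i\in I$. For such $i$ and $c\in A_i\setminus\{1\}$, the support of $g^{-1}cgc^{-1}$ is $\{\pi(g)^{-1}i,i\}$. So $cgc^{-1}$ takes infinitely many values. Nontrivial elements of $C$ have infinite conjugacy classes because the orbits in $I$ are infinite. The last assertion restates $gA_ig^{-1}=A_{\pi(g)i}$.
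\end{proof}

\section{Preliminaries on von Neumann algebras}

\subsection{Tracial von Neumann algebras}

We work with von Neumann algebras $\M$ with separable predual and a faithful normal tracial state $\tau$. Subalgebras are unital. We write $(\M)_1$ for the unit ball and $\sU(\M)$ for the unitary group. For $\Q\subset\M$, we write $\sN_\M(\Q)$ for the normalizer, $E_\Q$ for the trace preserving expectation, and $(\langle\M,e_\Q\rangle,\Tr)$ for the basic construction. The subalgebra $\Q$ is \emph{regular} if $\sN_\M(\Q)''=\M$.

The \emph{FC-center} of a group is the characteristic subgroup formed by the elements with finite conjugacy class.

\begin{thm}[\cite{Ka69}, see also \cite{Sm72}]\label{kaniuth}
If $\rL(\Gamma)$ has a nonzero direct summand of type $\mathrm I$, then the FC-center of $\Gamma$ has finite index in $\Gamma$ and has finite commutator subgroup. In particular, $\Gamma$ is amenable.
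\end{thm}

\subsection{Intertwining-by-bimodules}

\begin{thm}[{\cite[Section 2]{Po03}, see also \cite[Appendix C]{Va06}}]\label{popa}
For subalgebras $\D,\Q\subset\M$, the following are equivalent.
\begin{enumerate}
\item[(a)] There are a normal, possibly nonunital, $*$-homomorphism $\vartheta\colon\D\to\mathbb M_m(\Q)$ and a nonzero row $V\in\mathbb M_{1,m}(\M)$ with $dV=V\vartheta(d)$ for all $d\in\D$.
\item[(b)] No sequence $d_k\in\sU(\D)$ has $\|E_\Q(xd_ky)\|_2\to0$ for all $x,y\in\M$.
\item[(c)] The algebra $\D'\cap\langle\M,e_\Q\rangle$ contains a nonzero positive element of finite trace.
\end{enumerate}
If they hold, we write $\D\prec\Q$. In that case $\Q'\cap\M\prec\D'\cap\M$ \textup{\cite[Lemma 3.5]{Va07}}. If moreover $\D$ and $\Q$ are Cartan subalgebras of a $\mathrm{II}_1$ factor $\M$, then they are unitarily conjugate \textup{\cite[Theorem A.1]{Po01}}.
\end{thm}

Condition (a) has two consequences that we use. First, if $\D\prec\Q$ and $\Q$ is abelian, then $\D$ has a nonzero type I summand. Second, if $\D\prec\Q$, then taking entries of $V$ gives $x\neq0$ and $x_1,\dots,x_m$ in $\M$ with
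\begin{equation}\label{row}
(\D)_1\,x\subset\sum_{i=1}^mx_i(\Q)_1 .
\end{equation}

Call a set $\mathscr X\subset\M$ \emph{$\Q$-bounded} if for each $\e>0$ there are $x_1,\dots,x_m\in\M$ such that every element of $\mathscr X$ is within $\|\cdot\|_2$-distance $\e$ of $\sum_ix_i(\Q)_1$. Suppose that $f_k\nearrow1$ are projections on $\rL^2(\M)$ which commute with the right action of $\Q$. Since $\|(1-f_k)(x_iq)\|_2\le\|(1-f_k)x_i\|_2$ for $q\in(\Q)_1$, we have
\begin{equation}\label{uniform}
\sup_{x\in\mathscr X}\|x-f_kx\|_2\to0\quad\text{for every $\Q$-bounded set }\mathscr X.
\end{equation}
The next lemma is well known.

\begin{lem}\label{bounded}
If $\D\prec\Q$, the subalgebra $\Q$ is regular, and $\sN_\M(\D)'\cap\M=\mathbb C$, then $(\D)_1$ is $\Q$-bounded.
\end{lem}

\begin{proof}
The set $\mathscr J=\{x\in\M\mid(\D)_1x\text{ is $\Q$-bounded}\}$ is a linear subspace which is $\|\cdot\|_2$-closed in $\M$, and it is nonzero by \eqref{row}. It is invariant under right multiplication by $\sN_\M(\Q)$, hence by $\M$. Thus $\mathscr J=z\M$ for a projection $z\neq0$. For $u\in\sN_\M(\D)$ we have $u\mathscr J=\mathscr J$, so $u$ commutes with $z$. Hence $z=1$.
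\end{proof}

\subsection{Cocycle superrigidity}

The following is a form of Popa's cocycle superrigidity theorem \cite{Po05}; co-induced actions were treated by Drimbe \cite{Dr15}. The proof is Popa's, in the ergodic theoretic language of Furman \cite{Fu06}. As the deformation we use random resampling of coordinates, which is insensitive to the stabilizers and to the number of orbits.

\begin{thm}\label{cocycle}
Let $\Gamma$ have property (T), and let $\Gamma\act X$ be built over an action $\Gamma\act J$ with infinite orbits. Let $\Lambda$ be a countable group or $\mathbb T$. For every measurable cocycle $c\colon\Gamma\times X\to\Lambda$, there are a homomorphism $\rho\colon\Gamma\to\Lambda$ and a measurable map $\varphi\colon X\to\Lambda$ with $c(g,x)=\varphi(gx)\rho(g)\varphi(x)^{-1}$ almost everywhere.
\end{thm}

\begin{proof}
The diagonal action on $Z=X\times X\times[0,1]^J$ is built over $\Gamma\act J$, hence ergodic. For $s\in[0,1]$, define $f_s\colon Z\to X$ by
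\[
f_s(x,y,r)_j=\begin{cases}y_j&\text{if }r_j<s,\\ x_j&\text{otherwise.}\end{cases}
\]
Each $f_s$ is equivariant and measure preserving, so $c_s(g,z)=c(g,f_s(z))$ is a cocycle on $Z$. For fixed $g$, the map $s\mapsto c_s(g,\cdot)$ is continuous in measure, as one sees by approximating $c(g,\cdot)$ by functions of finitely many coordinates.

Fix $s$. We claim that for $s'$ near $s$ there is a measurable $F\colon Z\to\Lambda$ with
\begin{equation}\label{cohom}
F(gz)=c_s(g,z)F(z)c_{s'}(g,z)^{-1}.
\end{equation}
If $\Lambda$ is countable, let $\Gamma$ act on $Z\times\Lambda$ by $g(z,l)=(gz,c_s(g,z)\,l\,c_{s'}(g,z)^{-1})$. As $s'\to s$, the unit vector $\xi_0=\mathbf 1_{Z\times\{1\}}$ becomes almost invariant in $\rL^2(Z\times\Lambda)$. By property (T), for $s'$ near $s$ there is an invariant vector $\xi$ with $\|\xi-\xi_0\|<1/2$. The set of $z$ for which $|\xi(z,\cdot)|$ attains its maximum at a unique point $F(z)$ is invariant and non-null, hence conull. This $F$ satisfies \eqref{cohom}. If $\Lambda=\mathbb T$, twist the Koopman representation on $\rL^2(Z)$ by $c_s\overline{c_{s'}}$. The constant function $1$ is almost invariant, so there is an invariant vector $\xi\neq0$, and $F=\xi/|\xi|$ works by ergodicity.

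As $[0,1]$ is connected, $c_0$ and $c_1$ are cohomologous. Write $Z=X\times Z'$ with $Z'=X\times[0,1]^J$, and put $c'(g,(y,r))=c(g,y)$. We obtain measurable maps $F_x\colon Z'\to\Lambda$, depending measurably on $x\in X$, with
\begin{equation}\label{Fx}
F_{gx}(gz')=c(g,x)F_x(z')c'(g,z')^{-1}.
\end{equation}
Give $\Lambda$ the discrete metric or the usual metric of $\mathbb T$. Its integral over $Z'$ is a separable metric on the space of measurable maps $Z'\to\Lambda$. The orbits of $\Lambda$ under left multiplication are isometric to $\Lambda$, hence closed. By \eqref{Fx} and bi-invariance of the metric, the function $(x_1,x_2)\mapsto\operatorname{dist}(F_{x_1},\Lambda F_{x_2})$ is $\Gamma$-invariant, so it is almost everywhere constant. By separability, it takes arbitrarily small values on non-null sets, so the constant is $0$. Hence $F_x=\varphi(x)f$ for some measurable $\varphi\colon X\to\Lambda$ and $f\colon Z'\to\Lambda$. Now \eqref{Fx} reads
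\[
\varphi(gx)^{-1}c(g,x)\varphi(x)=f(gz')c'(g,z')f(z')^{-1}.
\]
So the cocycle on the left does not depend on $x$, and it is therefore a homomorphism.
\end{proof}

\subsection{Cartan subalgebras and equivalence relations}\label{cartan}

A \emph{Cartan subalgebra} $\P=\rL^\infty(Y)\subset\M$ is a regular maximal abelian subalgebra. We recall two facts from \cite{FM77}. The normalizer of $\P$ induces a countable equivalence relation on $Y$, and every element of its full group is implemented by a normalizing unitary. Also, $\M$ has a \emph{basis} over $\P$: there are $w_1,w_2,\ldots\in(\M)_1$ such that the maps $x\mapsto w_iE_\P(w_i^*x)$ extend to pairwise orthogonal projections on $\rL^2(\M)$ with sum $1$.

If $N\lhd\Gamma$ is abelian and strongly self-centralizing, then a look at Fourier coefficients shows that $\rL(N)=\rL^\infty(\widehat N)$ is a Cartan subalgebra of $\rL(\Gamma)$. The group unitaries implement the dual action, so the associated equivalence relation is the orbit relation of $\Gamma/N\act\widehat N$.

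Now let $G$ be as in Theorem \ref{general}, let $t>0$, and put $C=A^{(I)}$, $X=\widehat C$ and $n=\lceil t\rceil$. Let $\mu$ be the product of the Haar and counting measures on $X\times\{1,\dots,n\}$. View $\rL^\infty(X\times\{1,\dots,n\})$ as the algebra of diagonal matrices over $\rL(C)$ inside $\widetilde\M=\rL(G)\otimes\mathbb M_n(\mathbb C)$. Choose $Y\subset X\times\{1,\dots,n\}$ with $\mu(Y)=t$, and set
\begin{equation}\label{setup}
p=\mathbf 1_Y,\qquad\M=p\widetilde\M p=\rL(G)^t,\qquad\P=\rL^\infty(Y).
\end{equation}
By Lemma \ref{wreath}, $\M$ is a II$_1$ factor and $\P\subset\M$ is a Cartan subalgebra. The classes of its equivalence relation are the sets $Y\cap(Bx\times\{1,\dots,n\})$, for $x\in X$.

\subsection{An intertwining result for amenable subalgebras}

Nonamenable subgroups of hyperbolic groups are weakly amenable and bi-exact (see \cite[Section 2.4]{PV12}). So the following is the case of a trivial action in \cite[Theorem 1.4]{PV12}.

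\begin{thm}[Popa--Vaes]\label{PV}
Let $B$ be a nonamenable subgroup of a hyperbolic group, $\Q$ a tracial von Neumann algebra, and $\D\subset\Q\ot\rL(B)$ an amenable subalgebra. Then either $\D\prec\Q\otimes1$, or there is an $\sN_{\Q\ot\rL(B)}(\D)''$-central state on $\Q\ot\mathbb B(\ell^2B)$ which extends the trace of $\Q\ot\rL(B)$.
\end{thm}

We transfer this dichotomy to $\M$ along the quotient map $\pi$, as in \cite[Section 3]{CIK13} and \cite{CIOS21}.

\begin{lem}\label{input}
Let $\P\subset\M$ be as in \eqref{setup}. Suppose that $\M=\rL(H)$, and let $\Delta\colon\M\to\M\ot\M$ be given by $\Delta(v_h)=v_h\otimes v_h$. Then
\begin{enumerate}
\item[(a)] $\Delta(\P)\prec\M\ot\P$ inside $\M\ot\M$, and
\item[(b)] $\rL(R)\prec\P$ inside $\M$, for every amenable normal subgroup $R\lhd H$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), put $\Q=\M$, $\D=\Delta(\P)$ and $\sigma_h=v_h$. For (b), put $\Q=\mathbb C$, $\D=\rL(R)$ and $\sigma_h=1$. In either case $\D\subset\Q\ot\M$ is amenable, the algebra generated by its normalizer contains $\sigma_h\otimes v_h$ for all $h\in H$, and we must show that $\D\prec\Q\ot\P$.

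Let $(\lambda_b)_{b\in B}$ be the group unitaries of $\rL(B)$. Define a trace preserving embedding $\kappa\colon\widetilde\M\to\widetilde\M\ot\rL(B)$ by $\kappa(u_g\otimes x)=u_g\otimes x\otimes\lambda_{\pi(g)}$. Since $\kappa(p)=p\otimes1$, it maps $\M$ into $\M\ot\rL(B)$. Apply Theorem \ref{PV} to $(\id\otimes\kappa)(\D)\subset(\Q\ot\M)\ot\rL(B)$.

Suppose that there is a state $\Phi$ as in the second alternative. The state $\Phi_0(T)=\Phi(1\otimes T)$ on $\M\ot\mathbb B(\ell^2B)$ is invariant under $\Ad\kappa(v_h)$ for all $h\in H$, and $\Phi_0\circ\kappa=\tau$. By the Cauchy--Schwarz inequality, $\Phi_0$ is $\kappa(\M)$-central. Choose $y_1,\dots,y_m\in\widetilde\M p$ with $\sum_iy_iy_i^*=1$. Then $T\mapsto\sum_i\Phi_0(\kappa(y_i)^*T\kappa(y_i))$ is a nonzero positive $\kappa(\widetilde\M)$-central functional on $\widetilde\M\ot\mathbb B(\ell^2B)$. Its restriction to $1\otimes\ell^\infty(B)$ is translation invariant, which is impossible as $B$ is nonamenable.

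Therefore $(\id\otimes\kappa)(\D)\prec\Q\ot\M\otimes1$. Choose lifts $\widehat b\in G$ of the elements $b\in B$, let $S\in\mathbb M_n(\mathbb C)$ be the cyclic shift, and put $w_{b,j}=1\otimes p(u_{\widehat b}\otimes S^j)p\in\Q\ot\M$. For $d\in\Q\ot\M$ we have
\[
(\id\otimes\kappa)(d)=\sum_{b\in B}d^{(b)}\otimes\lambda_b,\qquad\text{where}\quad d^{(b)}=\sum_{j=1}^nw_{b,j}E_{\Q\ot\P}(w_{b,j}^*d).
\]
If $\D\nprec\Q\ot\P$, then Theorem \ref{popa}(b) gives $d_k\in\sU(\D)$ with $\|d_k^{(b)}\|_2\to0$ for all $b\in B$. It follows that $\|E_{\Q\ot\M\otimes1}(x(\id\otimes\kappa)(d_k)y)\|_2\to0$ when $x$ and $y$ are of the form $z\otimes\lambda_b$, and then for all $x,y$ by density. This is a contradiction.
\end{proof}

\section{W$^*$-superrigid groups with property (T)}

We first describe the argument informally. Let $\M=\rL(G)^t=\rL(H)$. The squared Fourier coefficients, with respect to $H$, of a random unitary of $\P$ define a finitely additive probability measure on $H$. Lemma \ref{input}(a) says that this measure is concentrated on elements $h$ for which $v_h$ is close to a fixed finitely generated $\P$-module. From this we deduce that the subgroups $\Sigma<H$ with $\P\prec\rL(\Sigma)$ are closed under intersection. The elements whose centralizer is such a subgroup then form an amenable normal subgroup, and we end up with an abelian $N\lhd H$ such that $\P=\rL(N)$ after a unitary conjugacy.

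The dual actions of $B$ and $H/N$ are now stably orbit equivalent. Property (T) for $B$ and Theorem \ref{cocycle} show that $t=1$ and that the actions are conjugate. At that point $u_g$ is a group unitary of $H$ multiplied by a unitary of $\P$. Property (T) for $G$ and a second use of Theorem \ref{cocycle} remove this factor.

\subsection{From Cartan subalgebras to normal subgroups}

The result of this subsection does not involve $G$.

\begin{thm}\label{subgroup}
Let $H$ be an infinite ICC group, $R$ its largest amenable normal subgroup, and $\P$ a Cartan subalgebra of $\M=\rL(H)$. Assume that $\Delta(\P)\prec\M\ot\P$ and $\rL(R)\prec\P$. Then $\P$ is unitarily conjugate to $\rL(N)$, for some strongly self-centralizing abelian normal subgroup $N\lhd H$.
\end{thm}

\begin{proof}
Write $x(h)=\tau(v_h^*x)$ for the Fourier coefficients of $x\in\M$. Fix an invariant mean on the abelian group $\sU(\P)$, regarded as a discrete group, and denote it by $\int\cdot\rd a$. Define a finitely additive probability measure $\nu$ on $H$ by
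\[
\int_Hf\rd\nu=\int\sum_{h\in H}f(h)|a(h)|^2\rd a,\qquad f\in\ell^\infty(H).
\]
Let $(w_i)$ be a basis of $\M$ over $\P$, and let $e_r$ be the projection on $\rL^2(\M)$ given by $e_r(x)=\sum_{i\le r}w_iE_\P(w_i^*x)$.

The normalizer of $\Delta(\P)$ contains $\Delta(\sN_\M(\P))$, which generates $\Delta(\M)$. Since $H$ is ICC, $\Delta(\M)'\cap(\M\ot\M)=\mathbb C$. By Lemma \ref{bounded}, the unit ball of $\Delta(\P)$ is $(\M\ot\P)$-bounded. For $a\in\sU(\P)$ we have $\Delta(a)=\sum_ha(h)\,v_h\otimes v_h$, and hence
\[
\|\Delta(a)-(1\otimes e_r)\Delta(a)\|_2^2=\sum_{h\in H}|a(h)|^2\,\|v_h-e_r(v_h)\|_2^2.
\]
By \eqref{uniform}, the left side tends to $0$ uniformly in $a$. Therefore
\begin{equation}\label{tight}
\lim_{r\to\infty}\int_H\|v_h-e_r(v_h)\|_2^2\rd\nu(h)=0.
\end{equation}

Call a subgroup $\Sigma<H$ \emph{large} if $\P\prec\rL(\Sigma)$.

\medskip
\noindent\emph{Claim 1.} If $\Sigma$ is not large, then $\nu(s\Sigma)=0$ for all $s\in H$. If $\Sigma$ is large, then $\sup_F\nu(F\Sigma)=1$, where $F$ ranges over the finite subsets of $H$.

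\smallskip
The projection $f=v_se_{\rL(\Sigma)}v_s^*$ onto $\ell^2(s\Sigma)$ has $\Tr(f)=1$. The weak integral $T=\int a^*fa\rd a$ is a positive element of $\P'\cap\langle\M,e_{\rL(\Sigma)}\rangle$. It satisfies $\langle T1,1\rangle=\nu(s\Sigma)$, and $\Tr(T)\le1$ by lower semicontinuity. So the first assertion follows from Theorem \ref{popa}(c).

Now let $\Sigma$ be large. By \eqref{row}, there is $x\neq0$ with $\|x\|\le1$ such that $(\P)_1x$ is $\rL(\Sigma)$-bounded. This property persists when $x$ is replaced by $ux$ with $u\in\sN_\M(\P)$. As $\P$ is regular, we may thus assume that $\e:=|\tau(x)|/2>0$.

Fix $r$. The elements $e_r(v_h)x$, for $h\in H$, all belong to the $\rL(\Sigma)$-bounded set $\sum_{i\le r}w_i(\P)_1x$. By \eqref{uniform}, there is a finite set $F\subset H$ such that all of them are within distance $\e$ of $\ell^2(F\Sigma)$. Let $h\notin F\Sigma$. The Fourier coefficient of $e_r(v_h)x$ at $h$ has modulus at most $\e$, while that of $v_hx$ equals $\tau(x)$ and has modulus $2\e$. Hence
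\[
\|v_h-e_r(v_h)\|_2\ge\|v_hx-e_r(v_h)x\|_2\ge\e .
\]
Thus $\e^2\nu(H\setminus F\Sigma)$ is at most the integral in \eqref{tight}. Since $\e$ does not depend on $r$, this proves Claim 1.

\medskip
A set of the form $F_1\Sigma_1\cap F_2\Sigma_2$, with $F_1$ and $F_2$ finite, is a finite union of left cosets of $\Sigma_1\cap\Sigma_2$. So Claim 1 shows that \emph{the intersection of two large subgroups is large}. It also shows that finite index subgroups of large subgroups are large. It is clear that $H$ is large, and that conjugates and overgroups of large subgroups are large.

\medskip
\noindent\emph{Claim 2.} If the centralizer $\rC_H(k)$ is large, then $k\in R$.

\smallskip
By the preceding paragraph, $K=\{k\in H\mid\rC_H(k)\text{ is large}\}$ is a normal subgroup of $H$. If $K_0<K$ is finitely generated, then $\Sigma=\rC_H(K_0)$ is large. Passing to relative commutants in $\P\prec\rL(\Sigma)$ gives
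\[
\rL(K_0)\subset\rL(\Sigma)'\cap\M\prec\P'\cap\M=\P .
\]
So $\rL(K_0)$ has a nonzero type I summand, and $K_0$ is amenable by Theorem \ref{kaniuth}. Hence $K$ is amenable, and $K\subset R$.

\medskip
\noindent\emph{Claim 3.} The subgroup $R$ is large.

\smallskip
Fix $s\in H$. We first check that
\begin{equation}\label{mixing}
\int_H|\tau(v_{sh}^*\,x\,v_{sh}\,y)|\rd\nu(h)\le\|E_{\rL(R)}(x)\|_2\,\|y\|_2\qquad\text{for all }x,y\in\M.
\end{equation}
The integrand is always at most $\|x\|_2\|y\|_2$. By linearity and density, it therefore suffices to see that the integral vanishes for $x=v_k$ and $y=v_l$, where $k\notin R$ and $l\in H$. In that case the integrand is the indicator function of $\{h\mid(sh)^{-1}k(sh)=l^{-1}\}$. If this set is nonempty, then it is a left coset of $\rC_H(l)$ and $l\notin R$. It is then $\nu$-null by Claims 1 and 2. This proves \eqref{mixing}.

Suppose that $R$ is not large, and let $m\ge1$. Using Theorem \ref{popa}(b), choose successively $a_1,\dots,a_m\in\sU(\P)$ with $\|E_{\rL(R)}(a_j^*a_i)\|_2\le1/m$ for $i\neq j$. Since $\P$ is abelian, any $v\in\sU(\M)$ satisfies $E_\P(v)=E_\P(a_iva_i^*)$. Hence
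\[
\|E_\P(v)\|_2^2\le\Big\|\frac1m\sum_{i=1}^ma_iva_i^*\Big\|_2^2=\frac1m+\frac1{m^2}\sum_{i\neq j}\tau\big(v^*(a_j^*a_i)v(a_i^*a_j)\big).
\]
Take $v=v_{sh}$ and integrate. By \eqref{mixing}, we get $\int\|E_\P(v_sv_h)\|_2^2\rd\nu(h)\le2/m$. As $m$ and $s$ are arbitrary and $\|E_\P(xv_h)\|_2\le\|x\|_2$, it follows that $\int\|E_\P(xv_h)\|_2^2\rd\nu(h)=0$ for every $x\in\M$. Taking $x=w_i^*$ gives $\int\|e_r(v_h)\|_2^2\rd\nu(h)=0$ for every $r$. This contradicts \eqref{tight} and proves Claim 3.

\medskip
Let $N$ be the FC-center of $R$, which is normal in $H$. Since $\rL(R)\prec\P$, Theorem \ref{kaniuth} shows that $N$ has finite index in $R$ and that $[N,N]$ is finite. As $H$ is ICC, its finite normal subgroup $[N,N]$ is trivial. So $N$ is abelian, and it is large by Claim 3.

Suppose that $k\in H$ has finitely many conjugates under $N$. Then $\rC_H(k)$ contains a finite index subgroup of $N$, so it is large, and $k\in R$ by Claim 2. Since $[R:N]<\infty$, the conjugacy class of $k$ in $R$ is finite, that is, $k\in N$. Thus $N$ is strongly self-centralizing and $\rL(N)$ is a Cartan subalgebra. As $\P\prec\rL(N)$, the last assertion of Theorem \ref{popa} finishes the proof.
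\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

By Lemma \ref{hyp}(a), it is enough to prove Theorem \ref{general}. We use the notation of \eqref{setup} and identify $\M$ with $\rL(H)$ through $\theta$. Since $\M$ is a II$_1$ factor, $H$ is an infinite ICC group. We are free to compose $\theta$ with inner automorphisms.

By Lemma \ref{input} and Theorem \ref{subgroup}, we may assume that $\P=\rL(N)$, where $N\lhd H$ is abelian and strongly self-centralizing. Put $\Lambda=H/N$. This identifies $(Y,t^{-1}\mu)$ with $\widehat N$, whose group law we write additively. By Lemma \ref{dual}, the actions $B\act X$ and $\Lambda\act Y$ are free and weakly mixing. By Section \ref{cartan}, the $\Lambda$-orbits are the sets $Y\cap(Bx\times\{1,\dots,n\})$. Null sets are discarded without further comment.

\medskip
\noindent\emph{Step 1.} We have $t=1$. After a unitary conjugacy, there are $a_g\in\sU(\P)$ and $h_g\in H$ with $u_g=a_gv_{h_g}$ for all $g\in G$.

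\begin{proof}
This is the usual passage from cocycle superrigidity to orbit equivalence superrigidity \cite{Po05,Fu06}. By ergodicity, there is a measurable map $\psi\colon X\to Y$ with $\psi(x)\in Bx\times\{1,\dots,n\}$. The formula $\psi(bx)=c(b,x)\psi(x)$ defines a cocycle $c\colon B\times X\to\Lambda$. Take $\varphi$ and $\rho\colon B\to\Lambda$ from Theorem \ref{cocycle}, and replace $\psi(x)$ by $\varphi(x)^{-1}\psi(x)$. We still have $\psi(x)\in Bx\times\{1,\dots,n\}$, and now $\psi(bx)=\rho(b)\psi(x)$.

The space $X$ splits into countably many pieces on each of which $\psi$ has the form $x\mapsto(bx,j)$. Therefore
\begin{equation}\label{mass}
\int_Y|\psi^{-1}(y)|\rd\mu(y)=1.
\end{equation}
Moreover, the description of the $\Lambda$-orbits and freeness give
\begin{equation}\label{orbits}
l\psi(x)=\psi(x')\text{ with }l\in\Lambda\quad\Longrightarrow\quad x'=bx\text{ and }l=\rho(b)\text{ for some }b\in B.
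\end{equation}
In particular, the nonempty fibers of $\psi$ are the orbits of $\ker\rho$. By \eqref{mass}, $\ker\rho$ is finite, and so it is trivial since $B$ is ICC. Thus $\psi$ is injective, and the $\rho(B)$-invariant set $Y_0=\psi(X)$ has $\mu(Y_0)=1$.

By \eqref{orbits}, the translates of $Y_0$ indexed by $\Lambda/\rho(B)$ are pairwise disjoint, so there are finitely many of them. Weak mixing of $\Lambda\act Y$ forces $Y_0=Y$ and then $\rho(B)=\Lambda$. Hence $t=\mu(Y)=1$.

Now $n=1$, $Y=X$, and $\psi$ is in the full group of $B\act X$. Choose $u\in\sN_\M(\P)$ with $uau^*=a\circ\psi^{-1}$ for $a\in\P$, and choose $h_g\in H$ with $h_gN=\rho(\pi(g))$. Then $uu_gu^*$ and $v_{h_g}$ implement the same automorphism of $\P$. As $\P$ is maximal abelian, $uu_gu^*\in\sU(\P)v_{h_g}$. We replace $u_g$ by $uu_gu^*$.
\end{proof}

From now on $G$ acts on $Y=\widehat N$ through $\rho\circ\pi$. This action is implemented by the unitaries $u_g$, it is by group automorphisms, and it is measurably conjugate to $G\act X$. Note also that $\Delta(a)(x,y)=a(x+y)$ for $a\in\P=\rL^\infty(Y)$.

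\medskip
\noindent\emph{Step 2.} There are $W\in\sU(\P\ot\P)$ and a character $\eta_0\colon G\to\mathbb T$ such that
\begin{equation}\label{W}
\Delta(u_g)=\eta_0(g)\,W(u_g\otimes u_g)W^*\qquad\text{for all }g\in G.
\end{equation}

\begin{proof}
By Step 1, the unitary $\omega_g=\Delta(u_g)(u_g\otimes u_g)^*$ equals $\Delta(a_g)(a_g\otimes a_g)^*$, so it belongs to $\rL^\infty(Y^2)$. Since $\omega_{gk}=\omega_g\,\Ad(u_g\otimes u_g)(\omega_k)$, the map $(g,z)\mapsto\omega_g(gz)$ is a $\mathbb T$-valued cocycle for $G\act Y^2$. This action is conjugate to $G\act X^2$, which is built over $G\act I\sqcup I$. As $G$ has property (T), Theorem \ref{cocycle} gives $W$ and $\eta_0$ with
\begin{equation}\label{omega}
\frac{a_g(x+y)}{a_g(x)a_g(y)}=\omega_g(x,y)=\eta_0(g)\,\frac{W(x,y)}{W(g^{-1}x,g^{-1}y)} .
\end{equation}
This is \eqref{W}.
\end{proof}

\noindent\emph{Step 3.} There are $\xi,\chi\in\sU(\P)$ with $\Delta(\xi)W=\xi\otimes\chi$.

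\begin{proof}
The argument is a commutative version of the one in \cite[Section 3]{IPV10}. For a measurable map $V\colon Y^2\to\mathbb T$, put
\[
\Theta_V(x,y,z)=\frac{V(x,y)\,V(x+y,z)}{V(x,z)\,V(x+z,y)} .
\]
The map $V\mapsto\Theta_V$ is multiplicative and $G$-equivariant. It sends constants, and all functions of the form $a(x+y)a(x)^{-1}a(y)^{-1}$, to $1$. By \eqref{omega}, $\Theta_W$ is $G$-invariant. Since $G\act Y^3$ is ergodic, $\Theta_W$ is a constant $\beta\in\mathbb T$.

Define unitaries $T_y$ on $\rL^2(Y)$ by $(T_y\xi)(x)=W(x,y)\xi(x+y)$. Then $T_yT_z=\beta\,T_zT_y$ for almost all $(y,z)$. Let $\mathscr T$ be the essential range of $y\mapsto T_y$ in the unitary group of $\rL^2(Y)$, which is a Polish group in the strong topology. Then $ST=\beta\,TS$ for all $S,T\in\mathscr T$. Taking $S=T$ shows that $\beta=1$, so $\mathscr T$ is commutative.

The operator $T_\infty=\int_YT_y\rd y$ commutes with $\mathscr T$. It has the integral kernel $(x,x')\mapsto W(x,x'-x)$, so it is compact and nonzero. An eigenspace of $T_\infty^*T_\infty$ for a nonzero eigenvalue is finite dimensional and $\mathscr T$-invariant. It therefore contains a common unit eigenvector $\xi$ of $\mathscr T$. With $\chi(y)=\langle T_y\xi,\xi\rangle\in\mathbb T$, we get
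\[
W(x,y)\,\xi(x+y)=\xi(x)\,\chi(y)\qquad\text{for almost all }(x,y).
\]
Taking absolute values shows that $|\xi|$ is constant, hence equal to $1$.
\end{proof}

We can now conclude. By \eqref{W} and Step 3,
\[
\Delta(\xi u_g\xi^*)=\eta_0(g)\,\xi u_g\xi^*\otimes\chi u_g\chi^*\qquad\text{for all }g\in G.
\]
For $x\in\M$, the rank of the tensor $\Delta(x)=\sum_hx(h)\,v_h\otimes v_h$ is the number of nonzero Fourier coefficients of $x$. Hence $\xi u_g\xi^*=\eta(g)v_{\delta(g)}$ for unique $\eta(g)\in\mathbb T$ and $\delta(g)\in H$. By uniqueness, $\eta$ and $\delta$ are homomorphisms. The unitaries $\xi u_g\xi^*$ form an orthonormal basis of $\rL^2(\M)=\ell^2H$, so $\delta$ is bijective. Undoing the unitary conjugacies made along the way gives $w\in\sU(\rL(H))$ with $\theta(u_g)=\eta(g)\,wv_{\delta(g)}w^*$ for all $g\in G$. \qed

\end{document}
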